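\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Invariant tori and optimal spectral windows for non-selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider perturbations $P_0+i\eps Q$ of selfadjoint analytic semiclassical operators in dimension two, when the classical flow has invariant Lagrangian tori. For Diophantine tori and $\eps$ bounded below by a power of $h$, Hitrik, Sj\"ostrand and V\~u Ng\d{o}c showed that the spectrum is a union of distorted lattices in a window whose size is a small power of $h$ or $\eps$. We prove this in a window of size $|\log\eps|^{-\tau-1}$, where $\tau$ is the Diophantine exponent, for all $\eps$ between $\exp(-ch^{-1/(\tau+2)})$ and a small constant, and with exponentially small remainders. We also replace the Diophantine condition by a subexponential one. Examples show that the window, the range of $\eps$ and the arithmetic condition are all optimal.
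\end{abstract}

\section{Introduction and statement of main results}

In dimension two, the eigenvalues of a non-selfadjoint analytic operator can often be found one by one from a Bohr--Sommerfeld rule, without any integrability. This was discovered by Melin and Sj\"ostrand \cite{MS}, and developed in \cite{HS04} for small perturbations of selfadjoint operators with periodic flow. Hitrik, Sj\"ostrand and V\~u Ng\d{o}c \cite{HSV} treated flows with Diophantine invariant tori, and determined the spectrum in a small window attached to the tori. Their result underlies later work on rational tori \cite{HS08,HS18}, Weyl laws \cite{HS12}, inverse problems \cite{Ha} and spectral monodromy \cite{Ph}. It leaves open how large the window can be, how weak the perturbation can be, and which arithmetic condition is needed. We answer these three questions, up to the values of constants.

We first describe the operators. Let $M$ be $\R^2$ or a compact real-analytic surface with a positive analytic density. On $\R^2$ we use $h$-Weyl quantizations of symbols that are holomorphic in a fixed tube around $\R^4$ and are $\cO(m(\Re X))$ there, where $m\geq1$ is an order function. On a compact surface we use $h$-differential operators of a fixed order $m$, whose coefficients are holomorphic and bounded in fixed complex coordinate neighborhoods. Let
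\begin{equation}\label{P}
P=P_0+i\eps Q,
\end{equation}
where $P_0$ is formally selfadjoint and, in these classes, the symbols of $P_0$ and $Q$ are $p+\cO(h)$ and $q+\cO(h+\eps^{1/2})$. The functions $p,q$ are fixed, and the remainders may depend on $(\eps,h)$ in any way. We assume that $|p|\geq m/C$, respectively $|p|\geq\langle\xi\rangle^m/C$, outside a compact set. Then $P$, with its natural Sobolev domain $\cD$, has discrete spectrum near $0$, and $P-z$ is Fredholm of index zero there. The operators of \cite{HSV} are of this form.

Suppose that $p^{-1}(0)$ contains disjoint analytic Lagrangian tori $\Lambda_1,\dots,\Lambda_L$, with analytic angle coordinates in which $H_p=a_j\cdot\partial_x$ on $\Lambda_j$. Put
\begin{equation}\label{rho}
\rho(K)=\min_j\ \min\Big\{\frac{|a_j\cdot k|}{|k|};\ k\in\Z^2,\ 0<|k|\leq K\Big\}.
\end{equation}
This measures the distance from the frequencies to the rational directions of height at most $K$. Our arithmetic assumption is
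\begin{equation}\label{arith}
\lim_{K\to\infty}K^{-1}\log\rho(K)=0.
\end{equation}
It is weaker than the Diophantine and Bruno conditions. It ensures that $a_j\cdot\partial_xu=v$ has an analytic solution whenever $v$ is analytic with mean zero. Our global assumption is that there are $F\in\R$ and a real $G\in C_0^\infty(T^*M)$ such that $\tilde q=\Re q-H_pG-F$ satisfies
\begin{equation}\label{glob}
p^{-1}(0)\cap\tilde q^{-1}(0)=\Lambda_1\cup\dots\cup\Lambda_L,\qquad dp\wedge d\tilde q\neq0\ \text{ on this set}.
\end{equation}
By \cite[Propositions 2.3 and 2.5]{HSV}, this follows from the hypotheses of that paper, so it holds in the integrable and KAM examples given there.

Fix an integer $n\geq5$. By (\ref{arith}), finitely many steps of the Birkhoff construction give analytic symplectic coordinates $(x,\xi)\in T^*\T^2$ near $\Lambda_j=\{\xi=0\}$ in which
\[
p=p_j(\xi)+\cO(\xi^n),\qquad p_j(\xi)=a_j\cdot\xi+\cO(\xi^2).
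\]
We write $\langle\cdot\rangle$ for the mean in $x$, and put $b_j=\partial_\xi\langle\Re q\rangle(0)$. We shall see that $a_j,b_j$ are linearly independent. Let $S_j\in\R^2$ and $k_j\in\Z^2$ be the actions and Maslov indices of the fundamental cycles of $\Lambda_j$, and set
\[
\Gamma_j=\{h(k-k_j/4)-S_j/2\pi;\ k\in\Z^2\}.
\]
We rescale the spectral plane by $\widehat z=(\Re z,\ \eps^{-1}\Im z-F)$, and consider the windows
\[
\cR(t)=\{z;\ |\Re z|<t,\ |\Im z-\eps F|<\eps t\}.
\]

\begin{theo}\label{main}
Assume {\rm(\ref{arith})} and {\rm(\ref{glob})}. There are $c_1,c_2>0$ such that, for every sufficiently large $C_0$, the following holds with some $\eps_0>0$. Put $K=C_0\log(1/\eps)$ and $\rho=\rho(K)$, and suppose that
\begin{equation}\label{range}
0<\eps\leq\eps_0,\qquad 0<h\leq\frac{\rho}{C_0K}.
\end{equation}
Then there are analytic functions $\lambda_j(\xi)$, defined for $|\xi|\leq c_1\rho$ and depending on $(\eps,h)$, such that the eigenvalues of $P$ in $\cR(c_2\rho)$, counted with algebraic multiplicity, are given by
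\begin{equation}\label{BS}
\lambda_j(\xi)+\cO(\eps e^{-c_2\rho/h}),\qquad \xi\in\Gamma_j,\quad 1\leq j\leq L.
\end{equation}
The map $\xi\mapsto\widehat{\lambda_j(\xi)}$ has differential $(a_j\cdot d\xi,b_j\cdot d\xi)+\cO(\rho)$, and
\begin{equation}\label{lam}
\lambda_j(\xi)=p_j^{(n)}(\xi;h)+\cO(\rho^n)+i\eps\big(q_j^{(n)}(\xi;h)+\cO(\rho^{n-3})\big),
\end{equation}
where the first remainder is real. Here $p_j^{(n)}=p_j+\cO(h)$ is the quantum Birkhoff normal form of $P_0$ to order $n$, and $q_j^{(n)}=\langle q\rangle+\cO(h+\eps^{1/2})$ is the mean of the full symbol of $Q$ in that normal form. If the symbols of $P_0$ and $Q$ have asymptotic expansions in powers of $h$, then so does $\lambda_j$, for each fixed $\eps$.
\end{theo}

The precise meaning of (\ref{BS}) is that there is a bijection, with the stated error, between a set of eigenvalues containing all those in the window and a set of pairs $(j,\xi)$ containing all those for which $\lambda_j(\xi)$ is in the window. The error is $\cO(\eps h^\infty)$ throughout (\ref{range}), and $\cO(e^{-1/Ch})$ for fixed $\eps$.

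\begin{cor}\label{dio}
Assume {\rm(\ref{glob})} and $|a_j\cdot k|\geq|k|^{-\tau}/C$ for $k\neq0$. For some $c,\eps_0>0$, the description {\rm(\ref{BS})} holds in $\cR(c|\log\eps|^{-\tau-1})$ whenever
\[
\exp(-ch^{-1/(\tau+2)})\leq\eps\leq\eps_0.
\]
\end{cor}

Indeed, $\rho(K)\geq K^{-\tau-1}/C$ in this case. For comparison, \cite[Theorem 1.1]{HSV} treats $\cR(h^\delta/C)$ when $h^{\cO(1)}\leq\eps\leq\cO(h^\delta)$, and \cite[Theorem 1.2]{HSV} treats $\cR(\eps^{\delta'}/C)$ when $h^{1/3-\delta}<\eps\leq\eps_0$. There $\delta,\delta'>0$ are fixed and the errors are $\cO(h^\infty)$. Corollary \ref{dio} covers both ranges and both windows, and on these smaller windows the expansions of \cite{HSV} describe our numbers $\lambda_j(\xi)$. We know of no earlier result for logarithmic windows, for $\eps=\cO(h^\infty)$, or for non-Diophantine irrational tori.

To discuss optimality, let $a\in\R^2$ be a unit vector with irrational slope, let $b=a^\perp$, and consider on the flat torus
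\begin{equation}\label{PV}
P^V=-h^2\Delta-1+i\eps\,b\cdot hD_x+V(x).
\end{equation}
Fix $\sigma_*>0$. We call $V$ admissible if it is real, holomorphic in $|\Im x|<\sigma_*$, and bounded there by $h+\eps^{3/2}$. Then $P^V$ has the form (\ref{P}), and (\ref{glob}) holds with $G=0$, $F=0$ and the two tori $\xi=\pm a$. A \emph{triple cluster} is a set of three eigenvalues whose rescaled images lie within $o(h)$ of one another. Since $L=2$, the conclusion of Theorem \ref{main} excludes triple clusters.

\begin{theo}\label{opt}
{\rm(a)} Let $\eps\to0$ and $h|k|^2\to0$, where $k\in\Z^2$ and $0<|k|\leq(20\sigma_*)^{-1}\log(1/\eps)$. For some admissible $V$, the operator $P^V$ has a triple cluster in $\cR\big(C|a\cdot k|/|k|+Ch|k|\big)$.

{\rm(b)} Let $0<a\cdot k\to0$. There is $h\asymp(a\cdot k)/|k|^2$ with the following property. If $\eps\leq h^4e^{-2\sigma_*|k|}$, then $V=2\eps\cos(2k\cdot x)$ is admissible. For every fixed $C$, the rescaled spectrum of $P^V$ in $\cR(Ch)$ is, up to $o(h)$, the union of two lattices through the origin, with both points at the origin removed.

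{\rm(c)} Let $V=\eps V_*$, where $V_*=\sum_{l\neq0}e^{-|l|}e^{il\cdot x}$. As $|k|\to\infty$, there are $h$ and $\eps=h^8$, with $\log(1/\eps)\asymp|k|$, for which $P^V$ has a triple cluster in $\cR(2|a\cdot k|/|k|+h)$.
\end{theo}

These examples have the following consequences.
\begin{itemize}
\item \emph{The window is optimal.} Put $K'=(20\sigma_*)^{-1}\log(1/\eps)$ and let $k$ realize $\rho(K')$. By (a), the conclusion of Theorem \ref{main} fails in $\cR(C\rho(K'))$, and this happens throughout the range (\ref{range}).
\item \emph{The range is optimal.} If $k$ realizes $\rho(|k|)$, then (b) produces a vacancy at the center of the window with $h|k|\asymp\rho(|k|)$. Under (\ref{arith}) we may take $\log(1/\eps)\asymp|k|$ there. So (\ref{range}) can be improved only in its constants.
\item \emph{The arithmetic condition is optimal.} If (\ref{arith}) fails, then $|a\cdot k|\leq e^{-c|k|}$ for infinitely many $k$. Given $A>0$, take $\sigma_*$ small and $\eps=e^{-20\sigma_*|k|}$. By (a), there are triple clusters in $\cR(\eps^A)$ as $h\to0$.
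\end{itemize}
In particular, both exponents in Corollary \ref{dio} are sharp if $|a\cdot k|\leq C|k|^{-\tau}$ for infinitely many $k$. For a quadratic irrational slope, the window is of size $|\log\eps|^{-2}$ and the threshold is $\log(1/\eps)\asymp h^{-1/3}$. The potentials in (a) and (b) depend on the parameters. Part (c) shows that the window is also sharp for one fixed operator in the class of \cite{HSV}.

Several ingredients are borrowed. The weight $G$, and the use of the tori as barriers, come from \cite{HSV}. The idea of solving a Hamilton--Jacobi equation of $\bar\partial$ type comes from \cite{MS} and \cite[Section 4]{HSV}; here it is solved at the operator level. Our normal form is of Nekhoroshev type \cite{Poe}, and is obtained by a variant of Treschev's continuous averaging \cite{Tr}; see also \cite{Xu}. In the selfadjoint case, exponentially accurate quantum normal forms on Diophantine tori are due to Popov \cite{Po}. For exponentially accurate Bohr--Sommerfeld rules in dimension one, see \cite{Du,Re} and the references there. Our decay estimates are of Combes--Thomas type \cite{CT}, and one example uses the mechanism of Hatano and Nelson \cite{HN}.

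In Section 2 we collect the microlocal tools and pass to a matrix model near the tori. In Section 3 we make this matrix diagonal modulo $\eps^{10}$ on the region $|\xi|\lesssim\rho$. In Section 4 we deal with the remainder and construct $\lambda_j$. In Section 5 we show that the rest of phase space contributes no eigenvalues, even when $\eps$ is exponentially small. Theorem \ref{main} is proved in Section 6, and Theorem \ref{opt} in Section 7.

\section{The global weight and the torus model}

From now on, $|\xi|$ is the maximum norm of an action variable, and $|k|$ is the Euclidean norm of a Fourier index. Let $\sigma\in(0,1]$ be the constant of Proposition \ref{model} below, and put
\[
r=\rho/C_1,\qquad\gamma=\sigma/100,\qquad N=[\gamma r/h].
\]
The spectral parameter will vary in $\cR(2c_0r)$. We choose first $C_1$ large, then $c_0$ small, then $C_0$ large, and finally $\eps_0$ small. The notation $o(\cdot)$ refers to $\eps\to0$, uniformly under (\ref{range}). We have
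\begin{equation}\label{scales}
\begin{gathered}
Kr=o(1),\qquad K\leq N,\qquad h=o(r),\qquad\eps=\cO(r^\infty),\\
h^{-1}=e^{o(N)},\qquad\eps^{-1}\leq e^{N/C_0}.
\end{gathered}
\end{equation}
The first relation holds because, by Dirichlet's principle, $|a_j\cdot k|\leq C/K$ for some $0<|k|\leq K$, and then $|k|\to\infty$. The others follow from (\ref{range}) and from $r^{-1}=e^{o(K)}$.

A quantity is \emph{negligible} if it is $\cO(e^{-cN})$, and \emph{tempered} if it is $\cO(\eps^{-C}e^{o(N)})$, where $c,C>0$ do not depend on $C_0$. Negligible quantities are $\cO(h^\infty)$, and $e^{-c/h}$ is negligible. If $C_0$ is large enough, a tempered quantity times a negligible one is negligible. This will be used only finitely many times. We write $u\equiv v$ when $u-v$ is negligible.

\begin{lemma}\label{weight}
The vectors $a_j,b_j$ are linearly independent, and $G$ can be chosen so that, in addition to {\rm(\ref{glob})}, $\tilde q=b_j\cdot\xi+\cO(\xi^2)$ near $\Lambda_j$.
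\end{lemma}

\begin{proof}
We drop $j$, and write $\tilde q=\beta(x)\cdot\xi+\cO(\xi^2)$ and $G=G_0(x)+G_1(x)\cdot\xi+\cO(\xi^2)$. Since $a\cdot\partial_xG_0=\Re q(x,0)-F$, the function $G_0$ is analytic and $\langle\Re q\rangle(0)=F$. Hence $\beta+a\cdot\partial_xG_1$ is analytic with mean $b$, and we can solve $a\cdot\partial_x\omega=\beta-b$ smoothly. By (\ref{glob}), $\det(a,\beta(x))$ has a constant sign, which is then also the sign of $\det(a,b)$.

Add $\chi(\xi/\mu)\,\omega(x)\cdot\xi$ to $G$, where $0\leq\chi\leq1$ is a cutoff equal to $1$ near $0$. The new $\tilde q$ is $((1-\chi)\beta+\chi b)\cdot\xi+\cO(\xi^2)$, uniformly in $\mu$. So (\ref{glob}) still holds for small $\mu$.
\end{proof}

We next state the facts from analytic microlocal analysis that we use. See \cite{Sj82,Ma} for $\R^2$, and \cite{Sj96}, \cite[Appendix]{HS04}, \cite{GJ} for compact $M$. Let $T$ be an analytic FBI transform, taking functions on $M$ to functions on $T^*M$ and microlocally isometric modulo $\cO(h^\infty)$. Let $S$ be a left inverse modulo $\cO(e^{-c/h})$. For smooth $\chi$, constant near infinity, put $\chi^T=S\chi T$. Pseudolocality and elliptic regularity say that
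\begin{gather}
\chi_1^TA\chi_2^T=\cO(e^{-c/h}),\qquad A=1,P,\label{ploc}\\
\|\chi_1^Tu\|_{\cD}\leq C\|\chi_2^T(P-z)u\|+Ce^{-c/h}\|u\|_{\cD}.\label{ell}
\end{gather}
In (\ref{ploc}) the supports of $\chi_1,\chi_2$ are disjoint. In (\ref{ell}), $p\neq0$ on the support of $\chi_1$, $\chi_2=1$ near that support, and $z,\eps,h$ are small.

A tempered $u$ is \emph{concentrated} on a compact set $\Omega$ if $\chi^Tu\equiv0$ for every $\chi$ vanishing near $\Omega$. In that case (\ref{ploc}) gives $[P,\chi^T]u\equiv0$ for every $\chi$ that is locally constant near $\Omega$. By (\ref{ell}), if $u$ is tempered and $(P-z)u$ is concentrated on $\Omega$, then $u$ is concentrated on $\Omega\cup p^{-1}(0)$.

We also use the weighted space associated with the complex deformation $\Lambda_{\eps G}$ of $T^*M$, as in \cite[Section 2]{HSV}. Let $T_Gu$ be the FBI transform on $\Lambda_{\eps G}$, multiplied by its exponential weight and pulled back to $T^*M$, and put $\|u\|_G=\|T_Gu\|_{L^2}$. Passing from $T$ to $T_G$ changes norms, and the localization bounds in this section, by a factor at most $Ce^{C\eps/h}$. For $A=P_0,Q$ and $u$ concentrated on a compact set, the Toeplitz formula reads
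\[
(Au|u)_G\equiv\int(A_0+hA_1)|T_Gu|^2+\cO(h^2)\|u\|_G^2.
\]
Here $A_0$ is the leading symbol restricted to $\Lambda_{\eps G}$, and $A_1$ depends smoothly on the deformation parameter. For $A=P_0$, selfadjointness makes $A_1$ real when that parameter is zero, so $\Im A_1=\cO(\eps)$. Thus, as in \cite[Section 5]{HSV},
\begin{equation}\label{toep}
\Im(Pu|u)_G\equiv\eps\int(\tilde q+F)|T_Gu|^2+\cO\big(\eps(h+\eps^{1/2})\big)\|u\|_G^2,\qquad\eps\geq h.
\end{equation}

For a symbol $f=\sum f_k(\xi)e^{ik\cdot x}$, Weyl quantization acts on $e_\xi=e^{i\xi\cdot x/h}$ by
\begin{equation}\label{weyl}
\Op(f)e_\xi=\sum_kf_k(\xi+hk/2)\,e_{\xi+hk}.
\end{equation}
Let $B_t$ be the disjoint union of the sets $\{\xi\in\Gamma_j;\ |\xi|\leq t\}$. Points of different lattices are regarded as infinitely far apart.

\begin{prop}\label{model}
For some $\delta_0,\sigma>0$, there is an orthonormal family in $L^2(M)$, contained in $\cD$ and still denoted by $e_\xi$, $\xi\in B_{\delta_0}$, with the following properties. We identify its span with $\ell^2(B_{\delta_0})$, write $u_\xi=(u|e_\xi)$, and let $1_Y$ be the orthogonal projection onto $\ell^2(Y)$.

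{\rm(a)} For $A=P_0,Q$ and each torus, there is a symbol $\hat A$, holomorphic and bounded for $|\Im x|<6\sigma$, $|\xi|<2\delta_0$, such that
\[
(A-\Op(\hat A))1_{B_{\delta_0/2}},\quad 1_{B_{\delta_0/2}}(A-\Op(\hat A))\ =\ \cO(e^{-c/h}).
\]
Here $\Op(\hat A)$ is the matrix {\rm(\ref{weyl})} on $\ell^2(B_{\delta_0})$, extended by zero. The symbol $\hat P_0$ is real, and
\[
\hat P_0=p_j^{(n)}(\xi;h)+\cO((|\xi|+h)^n),\qquad\hat Q=q+\cO(h+\eps^{1/2}),
\]
where $p_j^{(n)}=p_j+\cO(h)$ is a real polynomial of degree less than $n$.

{\rm(b)} We have $|Te_\xi(X)|\leq Ch^{-C}\exp(-c\min(1,d^2)/h)$, where $d$ is the distance from $X$ to the torus with action $\xi$. If $1_{B_t}u=0$, with $t\leq\delta_0/2$ fixed, then $Tu=\cO(e^{-c/h})\|u\|$ on compact subsets of $\{|\xi|<t\}$.

{\rm(c)} The identification intertwines $C^\infty$ pseudodifferential operators near $\Lambda_j$ and near $\xi=0$, with the same principal symbols.
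\end{prop}

\begin{proof}
By \cite[Theorem 2.4]{HS04}, the coordinate change near $\Lambda_j$ is quantized by an analytic Fourier integral operator $U$, with $U^*U=1+\cO(e^{-c/h})$ microlocally. It acts on Floquet functions with frequencies in $\Gamma_j$. By the analytic Egorov theorem \cite[Chapter 4]{Sj82}, $U^{-1}AU$ has a bounded holomorphic symbol, modulo $\cO(e^{-c/h})$. For $A=P_0$ we may replace this symbol by its real part, since the matrix is Hermitian.

The terms of degree less than $n$ in $(\xi,h)$ are then made independent of $x$ as in \cite[Section 3]{HSV}, with $\eps=0$. This takes finitely many conjugations by operators $e^{iB}$, where $B$ has a real analytic symbol, polynomial in $\xi$. The cohomological equations are solvable by (\ref{arith}). Absorb these conjugations into $U$, and apply $U$ to the normalized exponentials. The resulting Gram matrix is $1+\cO(e^{-c/h})$, so orthonormalization only adds exponentially small errors. Parts (b) and (c) are the usual localization and Egorov properties of $U$ and $U^{-1}$.
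\end{proof}

We put $q_j^{(n)}=\langle\hat Q\rangle$. Exponential decay on the lattices will come from the following maximum principle.

\begin{lemma}\label{decay}
Let $Y\subset B\subset B_{\delta_0}$, and suppose that for $\xi\in Y$,
\[
d_\xi u_\xi=\sum_{\xi'\in B}m_{\xi\xi'}u_{\xi'}+v_\xi,\qquad d_\xi\neq0,\qquad\sum_{\xi'}e^{\sigma|\xi-\xi'|/h}|m_{\xi\xi'}|\leq\tfrac12|d_\xi|.
\]
Then $|u_\xi|\leq e^{-\sigma\dist(\xi,B\setminus Y)/h}\max_B|u|+2\max_Y|v/d|$ on $B$.
\end{lemma}

\begin{proof}
Call the right-hand side $y_\xi$, and note that $y_{\xi'}\leq e^{\sigma|\xi-\xi'|/h}y_\xi$. If $A=\max|u_\xi|/y_\xi>1$, the maximum is attained in $Y$. At that point the equation gives $Ay_\xi\leq\frac12Ay_\xi+\frac12y_\xi$, a contradiction.
\end{proof}

\section{The normal form construction}

We work near one torus and drop $j$. By a polynomial we mean a finite sum $f=\sum f_{k\alpha}e^{ik\cdot x}\xi^\alpha$. The degree of a term is $d=|k|+|\alpha|$, and $\Pi_N$ keeps the terms of degree at most $N$. Put
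\[
|f|_s=\sum|f_{k\alpha}|r^{|\alpha|}e^{sd},\qquad
\|f\|_s=\sum|f_{k\alpha}|r^{|\alpha|}e^{sd-hd^2/4r},\qquad\|f\|_s'=\partial_s\|f\|_s.
\]
For degrees at most $2N$ and $s\geq\sigma$, we have $|f|_{s-\gamma}\leq\|f\|_s\leq|f|_s$, and the weight $e^{sd-hd^2/4r}$ increases with $d$. Let $\{g,f\}$ be the symbol of $\frac ih[\Op(g),\Op(f)]$. The quadratic term in the weight makes this quantum bracket obey the same estimate as the Poisson bracket.

\begin{lemma}\label{bracket}
If $f,g$ have degree at most $N$ and $s\geq\sigma$, then $\|\{g,f\}\|_s\leq r^{-1}\|g\|_s'\|f\|_s'$. If $f$ is independent of $x$, we may replace $\|g\|_s'$ by $\||D_x|g\|_s$.
\end{lemma}

\begin{proof}
It suffices to take $g=e^{ik\cdot x}\xi^\alpha$ and $f=e^{il\cdot x}\xi^\beta$, of degrees $d,d'$. By (\ref{weyl}),
\[
\{g,f\}=\frac ihe^{i(k+l)\cdot x}\Big[(\xi+\tfrac{hl}2)^\alpha(\xi-\tfrac{hk}2)^\beta-(\xi-\tfrac{hl}2)^\alpha(\xi+\tfrac{hk}2)^\beta\Big].
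\]
Put $y=h(|l||\alpha|+|k||\beta|)/2r\leq hdd'/2r$. The terms $\xi^{\alpha+\beta}$ cancel, so
\[
|\{g,f\}|_0\leq\frac2hr^{|\alpha|+|\beta|}(e^y-1)\leq\frac{|l||\alpha|+|k||\beta|}r\,r^{|\alpha|+|\beta|}e^{hdd'/2r}.
\]
All terms have degree at most $d+d'$. The weight at $d+d'$ is $e^{-hdd'/2r}$ times the product of the weights at $d$ and $d'$. Both assertions follow.
\end{proof}

Write $\Op_r(f)=1_{B_r}\Op(f)1_{B_r}$. If $\phi$ is $\sigma$-Lipschitz, then
\begin{equation}\label{wnorm}
\|e^{\phi/h}\Op_r(f)e^{-\phi/h}\|\leq|f|_\sigma.
\end{equation}
We call an operator $W$ on $\ell^2(B_r)$ \emph{local} if $\|e^{\phi/h}We^{-\phi/h}\|\leq e^{o(N)}$ for all such $\phi$. Then $1_YW1_{Y'}\equiv0$ whenever $\dist(Y,Y')\geq cr$.

\begin{prop}\label{nf}
There is a polynomial $H=E(\xi)+R(x,\xi)$ of degree at most $N$, with $|R|_\sigma\leq\eps^{10}$ and
\begin{equation}\label{E}
E=p^{(n)}+E_0+i\eps(\Pi_Nq^{(n)}+E_1),\qquad|E_0|_\sigma=\cO(r^n),\quad|E_1|_\sigma=\cO(r^{n-3}),
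\end{equation}
where $E_0$ is real. There is also an invertible $W$ on $\ell^2(B_r)$, with $W^{\pm1}$ local, such that after extension by the identity to $L^2(M)$,
\begin{equation}\label{conj}
(WPW^{-1}-\Op_r(H))1_{B_{r/2}}\equiv0,\qquad1_{B_{r/2}}(WPW^{-1}-\Op_r(H))\equiv0.
\end{equation}
\end{prop}

\begin{proof}
\emph{The flow.} For a polynomial $f$, let $f^\flat$ consist of the terms with $k\neq0$ and degree at most $K$. Define $g=g(f)$ by $g_{k\alpha}=f^\flat_{k\alpha}/(ia\cdot k)$. Then
\begin{equation}\label{g}
\{g,a\cdot\xi\}=-f^\flat,\qquad\||D_x|g\|_s\leq\rho^{-1}\|f^\flat\|_s,\qquad\|g\|_s'\leq K\rho^{-1}\|f^\flat\|_s.
\end{equation}
Put $f_0=p^{(n)}-a\cdot\xi$, so that $\|f_0\|'_{4\sigma}\leq Cr^2$. For complex $|\mu|\leq r^n$, consider the finite-dimensional differential equation
\begin{equation}\label{flow}
\dot f=-f^\flat+\Pi_N\{g,f_0+f\},\qquad f(0)=\Pi_N(\hat P_0-p^{(n)}+\mu\hat Q).
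\end{equation}
Thus $H(t)=p^{(n)}+f(t)$ satisfies $\dot H=\Pi_N\{g,H\}$. By the Cauchy inequalities, $\|f(0)\|_{4\sigma}\leq Cr^n$. For $\sigma\leq s\leq4\sigma$ and $C_1$ large, Lemma \ref{bracket} and (\ref{g}) give
\begin{equation}\label{two}
\|\{g,f_0\}\|_s\leq\tfrac14\|f^\flat\|_s,\qquad\|\{g,f\}\|_s\leq\frac K{r\rho}\|f^\flat\|_s\|f\|_s'.
\end{equation}

Define $s(t)$ by $\dot s=-K\|f^\flat\|_s/(r\rho)$ and $s(0)=4\sigma$. When we differentiate $\|f(t)\|_{s(t)}$, the term $\dot s\|f\|_s'$ cancels the second bound in (\ref{two}). As long as $s(t)\geq\sigma$, we obtain
\begin{equation}\label{energy}
\|f(t)\|_{s(t)}+\frac34\int_0^t\|f^\flat(t')\|_{s(t')}\,dt'\leq Cr^n.
\end{equation}
The total decrease of $s$ is therefore $\cO(Kr^{n-2})=o(1)$. Hence the solution exists for all $t\geq0$, and $s(t)\geq3\sigma$. In particular $\|f\|'_{2\sigma}\leq Cr^n$, and (\ref{two}) gives $\frac d{dt}\|f^\flat\|_{2\sigma}\leq-\frac12\|f^\flat\|_{2\sigma}$.

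Stop at $t=2K$, and write $H(2K)=E+R$ with $E=\langle H(2K)\rangle$. Each term of $R$ either belongs to $f^\flat$ or has degree greater than $K$. So, if $C_0\geq10/\sigma$,
\[
|R|_\sigma\leq\|R\|_{2\sigma}\leq Cr^n(e^{-K}+e^{-\sigma K})\leq\eps^{10}.
\]

\emph{The diagonal part.} Both $f^\flat$ and $\{g,f_0\}$ have mean zero. By (\ref{two}) and (\ref{energy}), the polynomial $\Phi(\mu)=\langle f(2K)-f(0)\rangle$ therefore satisfies
\[
|\Phi(\mu)|_\sigma\leq CKr^{2n-2}\leq Cr^{2n-3}.
\]
It is holomorphic in $|\mu|<r^n$, and it is real at $\mu=0$, because the flow preserves real symbols. Hence $|\Phi(i\eps)-\Phi(0)|_\sigma\leq C\eps r^{n-3}$. We now take $\mu=i\eps$, and (\ref{E}) follows.

\emph{The conjugation.} Solve $\dot W=\frac ih\Op_r(g)W$ with $W(0)=1$. We have $\int|g|_\sigma\,dt=\cO(r^{n-1})=o(r)$. By (\ref{wnorm}), all the operators $W(t)W(t')^{-1}$ are local. Moreover,
\[
\frac d{dt}\big(W^{-1}\Op_r(H)W\big)=W^{-1}\mathcal EW,\qquad
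\mathcal E=\Op_r(\dot H)-\frac ih[\Op_r(g),\Op_r(H)],
\]
and $\mathcal E$ is tempered. Since $h(N+K)<r/4$, the truncation to $B_r$ does not affect the rows and columns of $\mathcal E$ indexed by $B_{3r/4}$. They are those of $-\Op((1-\Pi_N)\{g,H\})$, and are negligible because
\[
|(1-\Pi_N)\{g,H\}|_0\leq e^{-\sigma N}\|\{g,H\}\|_{2\sigma}=\cO(e^{-\sigma N}).
\]
Integrating in $t$ and using locality, we find that $W\Op_r(H(0))W^{-1}-\Op_r(H(2K))$, with $W=W(2K)$, has negligible rows and columns in $B_{r/2}$. Finally, $P-\Op_r(H(0))$ has negligible rows and columns in $B_{3r/4}$, by Proposition \ref{model}. One more use of locality gives (\ref{conj}).
\end{proof}

Since $n\geq5$, it follows from (\ref{E}) and (\ref{scales}) that, for real $|\xi|\leq r$,
\begin{equation}\label{dE}
\widehat{E(0)}=o(r),\qquad d\widehat{E(\xi)}=(a\cdot d\xi,b\cdot d\xi)+\cO(r).
\end{equation}
Also $|E|_\sigma=\cO(r)$, and $E''=\cO(1)$ for complex $|\xi|\leq r$. Consequently
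\begin{equation}\label{sep}
|E(\xi+\zeta)-E(\xi)|\geq c\eps|\zeta|
\end{equation}
when $\zeta$ is real, $|\xi|,|\xi+\zeta|\leq r$, and $|\Im\xi|\leq c\eps$.

\section{The Hamilton--Jacobi equation}

The remainder $R$ can still be much larger than the spacing $\eps h$ of the diagonal entries. But by (\ref{sep}), the divisors now lose only one power of $\eps$, and they gain a derivative. This allows a contraction argument. We continue to work near one torus.

\begin{prop}\label{hj}
Let $H_t=E+tR$, $0\leq t\leq1$. There are functions $\lambda_t(\xi)=E(\xi)+\cO(\eps^{10})$, holomorphic for $|\xi|<r/2$, $|\Im\xi|<c\eps$ and continuous in $t$, with $\lambda_0=E$ and the following property. If $z\in\cR(2c_0r)$, $u\in\ell^2(B_{r/4})$, $\|u\|=1$ and $(\Op(H_t)-z)u\equiv0$, then $z\equiv\lambda_t(\xi)$ for some $\xi\in B_{r/4}$.
\end{prop}

\begin{proof}
\emph{Construction of $\lambda_t$.} Let $\cW_s$ be the algebra of functions on $\T^2$ with norm $\sum e^{s|k|}|w_k|$, and let $\cW=\cW_\sigma$. Write
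\[
\Op(H_t)=\sum_{|\alpha|\leq N}H_\alpha(x)(hD_x)^\alpha.
\]
Since $r+h|k|/2\leq re^\sigma$ for $|k|\leq N$, formula (\ref{weyl}) gives $\sum r^{|\alpha|}\|H_\alpha\|_{\cW}\leq|H_t|_\sigma$. Let $\mathsf D_i$ be the Fourier multiplier $hk_i1_{\{|k|\leq N\}}$, whose norm on $\cW$ is at most $\gamma r$. For $|\xi|<r/2$ and $w\in\cW^2$ with $\|w\|<r/4$, put
\[
\cF(\xi,w)=\sum_\alpha H_\alpha(x)(\xi_1+\mathsf D_1+w_1)^{\alpha_1}(\xi_2+\mathsf D_2+w_2)^{\alpha_2}1.
\]
This is a holomorphic map into $\cW$. The contribution of $E$ is $\cO(r)$, and that of $tR$ has norm at most $\eps^{10}$.

Let $\psi$ have Fourier modes in $0<|k|\leq N$. With $hD_x$ in place of $\mathsf D$, the expression $\cF(\xi,\psi')$ would be
\[
\cF^\sharp(\xi,\psi')=e^{-i(\xi\cdot x+\psi)/h}\Op(H_t)\,e^{i(\xi\cdot x+\psi)/h}.
\]
The truncation does not affect the terms linear in $\psi$. So the Cauchy inequalities give
\[
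\cF(\xi,\psi')=E(\xi)+\mathcal L\psi+\mathcal N(\psi'),\qquad
(\mathcal L\psi)_k=\frac ih\big(E(\xi+hk)-E(\xi)\big)\psi_k,
\]
where, for $\|w\|\leq r/8$,
\[
\|\mathcal N(w)\|\leq C\|w\|^2/r+\eps^{10},\qquad\|d\mathcal N(w)\|\leq C(\|w\|+\eps^{10})/r.
\]
By (\ref{sep}), $\|\psi'\|\leq C\eps^{-1}\|\mathcal L\psi\|$ when $|\Im\xi|<c\eps$. Let $\Pi'$ be the projection onto the modes $0<|k|\leq N$. The map $\psi\mapsto-\mathcal L^{-1}\Pi'\mathcal N(\psi')$ is then a contraction of the ball $\|\psi'\|\leq\eps^8$. Its fixed point $\psi$ is holomorphic in $\xi$, and $\|\psi'\|=\cO(\eps^9)$. Put $\lambda_t(\xi)=\langle\cF(\xi,\psi')\rangle$. Then $\lambda_t=E+\cO(\eps^{10})$, and
\begin{equation}\label{qm}
\cF(\xi,\psi')\equiv\lambda_t(\xi)\quad\text{in }\cW_0,
\end{equation}
since the difference has only modes $|k|>N$. By the Cauchy inequalities, $\lambda_t$ also satisfies (\ref{dE}) for $|\xi|\leq r/3$.

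\emph{Removal of the truncation.} We claim that for $|\zeta|\leq r/3$,
\begin{equation}\label{untr}
\cF^\sharp(\zeta,\psi')\equiv\cF(\zeta,\psi')\quad\text{in }\cW_0.
\end{equation}
Replace the factors one at a time. Each resulting term contains one factor $hD_{x_i}-\mathsf D_i$, which has norm at most $re^{-\sigma N/2}$ from $\cW_\sigma$ to $\cW_{\sigma/2}$. The factors to its right are truncated, and have norm at most $r$ on $\cW_\sigma$. To its left there are at most $N$ untruncated factors. Each has norm at most $r$ from $\cW_s$ to $\cW_{s-\sigma/2N}$, because $2hN/\sigma\leq r/50$. The total difference is $\cO(Ne^{-\sigma N/2})$, which proves the claim.

\emph{Completeness.} Let $z,u$ be as in the statement. If $c_0$ is small, (\ref{dE}) gives a real $\xi_0$, not necessarily in $\Gamma$, with $|\xi_0|\leq r/20$ and $\lambda_t(\xi_0)=z$. Let $\psi$ be the corresponding fixed point. The functions $e^{\pm i\psi/h}$ have norm $e^{o(N)}$ in $\cW$. We regard $u$ as a Floquet function, and let $v$ be the part of $e^{-i\psi/h}u$ with frequencies $|\zeta|\leq r/3$. Then $\|v\|^{-1}$ is tempered, and $u-e^{i\psi/h}v$ is negligible in $\ell^1$ with the weight $e^{\sigma(|\zeta|-r/4)_+/2h}$. This weight dominates $\max(1,|\zeta|/r)^N$, which bounds the growth of $\Op(H_t)$. Hence $(\Op(H_t)-z)(e^{i\psi/h}v)\equiv0$. By (\ref{qm}) and (\ref{untr}),
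\[
\sum_\zeta v_\zeta e_\zeta\big(\cF(\zeta,\psi')-\cF(\xi_0,\psi')\big)\equiv0\quad\text{in }\ell^1.
\]
Now $\cF(\zeta,\psi')-E(\zeta)=\cO(\eps^9)$ in $\cW$ for complex $|\zeta|<r/2$. Its Lipschitz constant on $|\zeta|\leq r/3$ is therefore $\cO(\eps^8)$. By (\ref{sep}), the $\ell^1$ norm of the last sum is at least
\[
(c\eps-C\eps^8)\sum_\zeta|\zeta-\xi_0||v_\zeta|.
\]
It follows that $\dist(\xi_0,\Gamma)$ is negligible, and the proposition is proved.
\end{proof}

\section{Estimates away from the tori}

\begin{prop}\label{outer}
Let $z\in\cR(2c_0r)$ and $u\in\cD$, $\|u\|=1$. Then $(P-z)u$ and $1_{B_{r/5}}u$ cannot both be negligible.
\end{prop}

\begin{proof}
Suppose that they are. By ellipticity at infinity, $\|u\|_{\cD}=\cO(1)$. We shall split $u$ into two approximate eigenfunctions, one on each side of the tori, and use the sign of $\tilde q$ on each side.

\emph{Step 1: decay in the elliptic directions.} We omit the index $j$. Choose $\eta>0$ so small that $|b\cdot\xi|\geq c|\xi|$ when $|a\cdot\xi|\leq3\eta|\xi|$, and then choose $\delta>0$ small. By Proposition \ref{model}(a), we have for $\xi\in B_{2\delta}$
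\[
(a\cdot\xi)u_\xi\equiv\sum_{\xi'}m_{\xi\xi'}u_{\xi'},\qquad
\sum_{\xi'}e^{\sigma|\xi-\xi'|/h}|m_{\xi\xi'}|\leq C(|\xi|^2+h+\eps+|z|).
\]
If $\delta$ and $c_0$ are small, Lemma \ref{decay} applies on the set $r/10<|\xi|<2\delta$, $|a\cdot\xi|>\eta|\xi|$. Together with the hypothesis on $B_{r/5}$, it shows that $u$ is negligible on $B_\delta\setminus(Y_+\cup Y_-)$, where
\[
Y_\pm=\{\xi\in B_\delta;\ |\xi|>r/5,\ |a\cdot\xi|<2\eta|\xi|,\ \pm b\cdot\xi>0\}.
\]
We thus have $u\equiv v_++v_-+v$, where
\[
v_\pm=1_{Y_\pm\cap B_{\delta/2}}u,\qquad v=(1-1_{B_{\delta/2}})u.
\]

\emph{Step 2: the splitting.} Let $\tilde Y_\pm$ be the cone defined by $|\xi|\leq\delta$, $|a\cdot\xi|\leq3\eta|\xi|$, $\pm b\cdot\xi>0$. In phase space, put
\[
\Omega_\pm=\Big(\{p=0,\ \pm\tilde q\geq0\}\cup\{\xi\in\tilde Y_\pm\}\Big)\setminus\{|\xi|<\delta/4\},
\]
where the conditions on $\xi$ refer to all $L$ coordinate neighborhoods. These sets are compact. By (\ref{glob}) and Lemma \ref{weight}, $\pm\tilde q>0$ on $\Omega_\pm$, so they are disjoint.

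Let $g_\pm=(P-z)v_\pm$. The matrix of $P$ decays exponentially off the diagonal, so $g_\pm$ is supported in $\tilde Y_\pm$, up to a negligible term. Also $g_++g_-\equiv-(P-z)v$, and this is negligible on $B_{\delta/3}$. Since the two cones are disjoint, each $g_\pm$ is negligible on $B_{\delta/3}$. By Proposition \ref{model}(b), $g_\pm$ is concentrated on $\Omega_\pm$. It follows from (\ref{ell}), and again from Proposition \ref{model}(b), that $v$ is concentrated on $(\Omega_+\cup\Omega_-)\setminus\{|\xi|<\delta/2\}$.

Choose $\chi_\pm\in C_0^\infty$ with disjoint supports, equal to $1$ near $\Omega_\pm$, and put $u_\pm=v_\pm+\chi_\pm^Tv$. Then
\[
u\equiv u_++u_-,\qquad(P-z)u_\pm\equiv g_\pm-\chi_\pm^T(g_++g_-)\equiv0.
\]
One of $u_\pm$ has norm at least $1/3$. By symmetry we may assume that it is $u_+$. For some $c_*>0$ independent of $c_0$, we have $\tilde q\geq2c_*r$ on all tori with action in $Y_+$. We take $c_0<c_*/4$.

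\emph{Step 3: the case $\eps\geq h$.} The set $\{\tilde q<c_*r\}$ is at distance at least $cr$ from those tori, and at a fixed distance from $\Omega_+$. By Proposition \ref{model}(b), the norm of $T_Gu_+$ on this set is $\cO(h^{-C}e^{(C\eps-cr^2)/h})$ plus a negligible term. This is $\cO(h^\infty)\|u_+\|_G$, because
\[
\|u_+\|_G\geq ce^{-C\eps/h},\qquad\eps=o(r^2),\qquad r^2\geq\eps^{1/2}\geq h^{1/2}.
\]
Now (\ref{toep}) gives
\[
\Im((P-z)u_+|u_+)_G\geq\eps r(c_*-2c_0-o(1))\|u_+\|_G^2.
\]
The left-hand side is negligible, while the inverse of the right-hand side is tempered. This is a contradiction.

\emph{Step 4: the case $\eps\leq h$.} Here $r$ may be smaller than $h^{1/2}$, and we use the lattice in place of the FBI transform. Let $G^w$ be a selfadjoint quantization of $G$. Then $\Theta=\exp(-\eps G^w/h)$ and its inverse are uniformly bounded pseudodifferential operators. Taylor's formula gives
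\[
\Theta P\Theta^{-1}=P_0+i\eps(q-H_pG)^w+\cO\big(\eps(h+\eps^{1/2})\big):\ \cD\to L^2.
\]
Put $w=\Theta u_+$. Since $P_0$ is selfadjoint,
\begin{equation}\label{im}
\eps^{-1}\Im(\Theta(P-z)u_+|w)\geq\Re(\tilde q^ww|w)-(2c_0r+o(r))\|w\|^2.
\end{equation}

Take smooth functions with $\chi_1(\xi)^2+\chi_2(\xi)^2=1$, where $\chi_1$ is supported in $|\xi|<\delta/2$ and equals $1$ for $|\xi|\leq\delta/4$. Let them act as multipliers on the lattices, and as $0$ and $1$ respectively on the orthogonal complement. Put $w_i=\Theta\chi_iu_+$. By Proposition \ref{model}(c), both $\|w\|^2$ and $\Re(\tilde q^ww|w)$ are the sums of the corresponding expressions for $w_1,w_2$, up to $\cO(h)$. The function $w_2$ is microlocalized in $\Omega_+$, so G\aa rding's inequality gives
\[
\Re(\tilde q^ww_2|w_2)\geq c\|w_2\|^2-\cO(h).
\]
For $w_1$, write $\tilde q=b\cdot\xi+\sum\xi_ic_{ii'}(x,\xi)\xi_{i'}$. This gives
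\[
\Re(\tilde q^ww_1|w_1)\geq\sum_\xi(b\cdot\xi-C|\xi|^2)|(w_1)_\xi|^2-\cO(h).
\]
After decreasing $\delta$ and $c_*$ if necessary, the Lipschitz function $b\cdot\xi-C|\xi|^2$ is at least $c_*r$ on $Y_+$. Let $d=\dist(\cdot,Y_+)$. Then $d\chi_1u_+=\cO(h^\infty)$. The matrix of $\Theta$ is $\cO(\langle(\xi-\xi')/h\rangle^{-\infty})$, so Schur's test gives $\|dw_1\|=\cO(h)$. The last sum is therefore at least $c_*r\|w_1\|^2-\cO(h)$.

Since $h=o(r)$ and $\|w\|\asymp1$, the right-hand side of (\ref{im}) is at least $cr$. The left-hand side is negligible, which is again a contradiction.
\end{proof}

\section{The global spectral problem}

We now prove Theorem \ref{main}. Apply Proposition \ref{nf} near all the tori, and put $P'=WPW^{-1}$. Let $\lambda_j$ be the function $\lambda_t$ of Proposition \ref{hj}, for the $j$th torus and $t=1$. Formula (\ref{lam}) and the assertion about the differential follow from (\ref{E}) and (\ref{dE}).

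With $\Pi=1_{B_{r/4}}$, consider
\[
\mathcal P_t=tP'+(1-t)\Big(\Pi\Op_r(H)\Pi+(1-\Pi)P'(1-\Pi)\Big),\qquad0\leq t\leq1.
\]
These are finite-rank perturbations of $P'$. Suppose that $\mathcal P_tu=zu$, with $\|u\|=1$ and $z\in\cR(2c_0r)$. By (\ref{dE}),
\[
|E(\xi)-z|\geq c\eps r,\qquad r/10<|\xi|<r/2.
\]
By (\ref{conj}), the rest of the matrix in these rows has weighted sum at most $\eps^{10}$, apart from negligible terms. Lemma \ref{decay} shows that $u$ is negligible for $r/8\leq|\xi|\leq3r/8$. Up to negligible terms, $P'-\mathcal P_t$ and $[P',\Pi]$ involve only the indices within $hN\leq r/100$ of $|\xi|=r/4$. Thus
\[
(\Op(H)-z)\Pi u\equiv0,\qquad(P'-z)(1-\Pi)u\equiv0.
\]
By locality, $W^{-1}(1-\Pi)u$ is negligible on $B_{r/5}$. If $\|(1-\Pi)u\|\geq1/2$, we could normalize this function and contradict Proposition \ref{outer}. Hence
\begin{equation}\label{half}
\|\Pi u\|\geq1/2.
\end{equation}
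Proposition \ref{hj}, applied to the largest of the $L$ components of $\Pi u$, now gives $z\equiv\lambda_j(\xi)$ for some $j$ and some $\xi\in\Gamma_j$.

It remains to count multiplicities. For a suitable $c>0$, we have shown that the spectrum of every $\mathcal P_t$ in $\cR(2c_0r)$ lies in the open discs of radius $e^{-cN}$ centered at the points $\lambda_j(\xi)$. For fixed $j$ these points are $c\eps h$-separated, and $e^{-cN}=o(\eps h)$. Each connected component of the union of the closed discs therefore consists of at most $L$ discs. By continuity of Riesz projections, the number of eigenvalues in a component meeting $\cR(c_0r)$ is independent of $t$.

At $t=0$ the operator is a direct sum. By (\ref{half}), the block on the range of $1-\Pi$ has no eigenvalue in $\cR(2c_0r)$. Deform each of the other $L$ blocks separately through
\[
\Pi\Op_r(E+tR)\Pi,\qquad0\leq t\leq1.
\]
By Lemma \ref{decay}, an eigenvector with eigenvalue in $\cR(2c_0r)$ is negligible for $|\xi|\geq r/8$, so Proposition \ref{hj} applies to it. These eigenvalues lie in disjoint discs centered at the $\lambda_t(\xi)$, which move continuously and by at most $\cO(\eps^{10})$. At $t=0$ the matrix is diagonal, and each disc contains exactly one eigenvalue. The same is then true at $t=1$.

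So each component contains as many eigenvalues of $P$ as it has centers. This proves (\ref{BS}), since $e^{-cN}\leq\eps e^{-cN/2}$ for large $C_0$.

Finally, suppose that the symbols have expansions in $h$, and fix $\eps$. Then $K$ and $r$ are fixed, and $g$ stays in a fixed finite-dimensional space. The symbols $\hat P_0,\hat Q,p^{(n)}$ have expansions in $h$. So do the bracket and the map $\cF$, with an arbitrarily small loss in the exponential weight, and truncation at $N$ contributes $\cO(h^\infty)$. Let $\tilde f$, of degree at most $N$ and bounded in $|\cdot|_{5\sigma/2}$, solve (\ref{flow}) with error $v$. Then $u=f-\tilde f$ satisfies
\begin{equation}\label{lin}
\dot u=-u^\flat+\Pi_N\{g(f),u\}+\Pi_N\{g(u),f_0+\tilde f\}-v.
\end{equation}
In the norm $\|u\|_{s(t)-2\sigma}$, the second term is absorbed by the decrease of $s(t)$, as in (\ref{energy}), and the third is $\cO_\eps(\|u\|)$. Gronwall's lemma bounds $u$ by its initial value and by $v$.

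A solution of (\ref{flow}) with $h=0$, $N=\infty$ exists by (\ref{energy}) and compactness. The higher coefficients of a formal solution obey linear equations of the form (\ref{lin}) with $h=0$. They are solved by truncation and the same estimate, shifting $s(t)$ by a summable sequence of small constants. Taking partial sums for $\tilde f$, we see that $H$ has an expansion in $|\cdot|_\sigma$. Likewise, the linearization of the fixed point equation in Section 4 is invertible at $h=0$ on every $\cW_s$, $0\leq s\leq\sigma$. That equation therefore has a formal solution, and the contraction estimate in $\cW_{\sigma/2}$ shows that it is asymptotic to $\psi$. Hence $\lambda_j$ has an expansion, and Theorem \ref{main} is proved.

\section{Optimality: examples on the flat torus}

We prove Theorem \ref{opt}. The operator $P^0$ has the eigenfunctions $e^{il\cdot x}$, $l\in\Z^2$, with eigenvalues
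\[
z_l=h^2|l|^2-1+i\eps h\,b\cdot l.
\]
If $l\perp k$, then $|hb\cdot l|=h|l|\,|a\cdot k|/|k|$.

We begin with a computation used in both (a) and (b). Let $\eps\leq h^4$, $h|k|\to0$ and $V=2\eps\cos(2k\cdot x)$. The operator $P^V$ decomposes according to the lines $l+\Z k$. On each line the eigenvalues of $-h^2\Delta$ have multiplicity at most two, and distinct ones differ by at least $h^2$. For bounded energies, the eigenvalues of $P^V$ are thus those of its compressions to these eigenspaces, after a matrix perturbation of size $\cO(\eps^2/h^2)=\cO(\eps h^2)$. The compression is diagonal, except for the pairs $l=l_0\pm k$ with $l_0\perp k$. For such a pair it is
\[
z_{l_0}+h^2|k|^2+\eps\begin{pmatrix}ihb\cdot k&1\\1&-ihb\cdot k\end{pmatrix}.
\]
Up to $\cO(\eps h^2)$, the eigenvalues of $P^V$ are therefore
\begin{equation}\label{pair}
z_l\quad(l\cdot k\neq\pm|k|^2),\qquad z_{l_0}+h^2|k|^2\pm\eps\sqrt{1-(hb\cdot k)^2}\quad(l_0\perp k).
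\end{equation}

\begin{proof}[Proof of {\rm(a)}]
Choose $l_0\in\Z k^\perp$ with $|h|l_0|-1|\leq h|k|$. Then $\widehat{z_{l_0}}=\cO(|a\cdot k|/|k|+h|k|)$. Note that $e^{2\sigma_*|k|}\leq\eps^{-1/10}$.

If $\eps\leq h^4$, the potential just considered is admissible. By (\ref{pair}), the indices $l_0$ and $l_0\pm k$ give a triple cluster, since $h^2|k|^2=o(h)$.

If $\eps\geq h^4$, let $A$ be a large constant, and put
\[
\beta=\frac{\eps\,b\cdot k}{h|k|^2},\qquad\mu=A^2\Big(1+\frac\eps{h|k|}\Big)^2,\qquad
V=h^2|k|^2\Big(\mu(1-\cos(k\cdot x))-\frac{\beta^2}4\Big).
\]
In the strip, $V=\cO((\eps^2+h^2|k|^2)\eps^{-1/20})$, so it is admissible. On functions $e^{il_0\cdot x}u(t)$, $t=k\cdot x$, the operator $(P^V-z_{l_0})/(h|k|)^2$ acts as
\[
J_0+\beta\partial_t-\beta^2/4,\qquad J_0=D_t^2+\mu(1-\cos t).
\]
Conjugation by the periodic function $e^{(\beta/2)\sin t}$ turns this into
\[
J_0+\beta(1-\cos t)\partial_t+\frac\beta2\sin t-\frac{\beta^2}4(1-\cos t)^2.
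\]
Since $|\beta|\leq\sqrt\mu/A$, the form of the perturbation is bounded by $\cO(1/A)\|J_0^{1/2}u\|\|J_0^{1/2}v\|$. By harmonic approximation, the low eigenvalues of $J_0$ are simple and equal to $(2\nu+1+o(1))\sqrt{\mu/2}$, $\nu=0,1,\dots$, as $\mu\to\infty$. For large $A$, the perturbed operator therefore has exactly one eigenvalue in each disc of radius $\sqrt\mu/4$ about the first three of these values. It has real coefficients, so these three eigenvalues are real. The corresponding eigenvalues of $P^V$ differ from $z_{l_0}$ by real numbers of size
\[
\cO(h^2|k|^2\sqrt\mu)=\cO\big(h(h|k|^2+\eps|k|)\big)=o(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
The line $l\cdot k=|k|^2$ contains $k+\Z k^\perp$, and meets the ray $\R_+a$ at distance $|k|^2/(a\cdot k)$ from the origin. Let $l_*$ be the point of $k+\Z k^\perp$ nearest to this intersection, and put $h=1/|l_*|$. Then $h\asymp(a\cdot k)/|k|^2$ and $|b\cdot l_*|\leq a\cdot k=o(1)$. Hence $\widehat{z_{\pm l_*}}=o(h)$.

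The $z_l$ in $\cR(Ch)$ have $l=\pm l_*+l'$ with $l'=\cO(1)$, and
\[
\widehat{z_l}=h(\pm2a\cdot l',\ b\cdot l')+o(h).
\]
These are the two lattices. The direction of $k^\perp$ tends to an irrational one, so a bounded $l'\neq0$ is eventually not orthogonal to $k$. Thus only $l=\pm l_*$ satisfy $l\cdot k=\pm|k|^2$. By (\ref{pair}), these two eigenvalues disappear and the others move by $o(h)$ in the rescaled plane. The eigenvalues of the second kind in (\ref{pair}) with real part $\cO(h)$ have
\[
|\Im z|/\eps\asymp(a\cdot k)/|k|\asymp h|k|,
\]
so they lie outside $\cR(Ch)$. Admissibility follows from $2\eps e^{2\sigma_*|k|}\leq2h^4$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Let $\nu=[e^{3|k|}]$, $l_0=\nu k^\perp$, $h=1/|l_0|$ and $\eps=h^8$. Near an eigenvalue $\Xi=\cO(1)$ of $-h^2\Delta-1$, the eigenvalues of $P^V$ are $\Xi+\eps\zeta$, where $\zeta$ is an eigenvalue of a matrix $J+\cO(h^6)$. Here $J$ is indexed by the lattice points on the circle $h^2|l|^2-1=\Xi$, and
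\[
J_{ll}=ihb\cdot l,\qquad J_{ll'}=e^{-|l-l'|}\quad(l\neq l').
\]
We use an observation of Jarn\'\i k \cite{Ja}. Three lattice points on this circle span a triangle of area at least $1/2$. The product of its sides is four times its area times the radius, so its diameter is at least $ch^{-1/3}$. Thus $J$ is block diagonal modulo $\cO(h^\infty)$, with bounded blocks of size at most two. The resolvent of the block matrix is $\cO(d^{-2})$ at distance $d\leq1$ from its spectrum, and its dimension is $\cO(1/h)$. The numbers $\zeta$ can therefore be matched with the eigenvalues of the blocks, up to $\cO(h^2)$.

The points $l_0\pm k$ form a block, with eigenvalues $ihb\cdot l_0\pm\sqrt{e^{-4|k|}-(hb\cdot k)^2}$, and the square root is real. On the circle through $l_0$, any other point $l_0+l'$ satisfies $|l'|^2=2|l_0\cdot l'|\geq2\nu$. So $l_0$ is a block by itself, with eigenvalue $ihb\cdot l_0$. The two circles differ in energy by $h^2|k|^2=o(h)$, and we obtain the required triple cluster.
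\end{proof}

\begin{thebibliography}{99}
\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.
\bibitem{Du} A. Duraffour, \emph{Analytic microlocal Bohr--Sommerfeld expansions}, arXiv:2501.06046.
\bibitem{GJ} Y. Guedes Bonthonneau and M. J\'ez\'equel, \emph{FBI transform in Gevrey classes and Anosov flows}, arXiv:2001.03610.
\bibitem{Ha} M. A. Hall, \emph{Diophantine tori and nonselfadjoint inverse spectral problems}, arXiv:1001.5132.
\bibitem{HN} N. Hatano and D. R. Nelson, \emph{Localization transitions in non-Hermitian quantum mechanics}, Phys. Rev. Lett. 77 (1996), 570--573.
\bibitem{HS04} M. Hitrik and J. Sj\"ostrand, \emph{Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions I}, Ann. Henri Poincar\'e 5 (2004), 1--73.
\bibitem{HS08} M. Hitrik and J. Sj\"ostrand, \emph{Rational invariant tori, phase space tunneling, and spectra for non-selfadjoint operators in dimension 2}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 513--573.
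\bibitem{HS12} M. Hitrik and J. Sj\"ostrand, \emph{Diophantine tori and Weyl laws for non-selfadjoint operators in dimension two}, Comm. Math. Phys. 314 (2012), 373--417.
\bibitem{HS18} M. Hitrik and J. Sj\"ostrand, \emph{Rational invariant tori and band edge spectra for non-selfadjoint operators}, J. Eur. Math. Soc. 20 (2018), 391--457.
\bibitem{HSV} M. Hitrik, J. Sj\"ostrand and S. V\~u Ng\d{o}c, \emph{Diophantine tori and spectral asymptotics for non-selfadjoint operators}, Amer. J. Math. 129 (2007), 105--182; arXiv:math/0502032.
\bibitem{Ja} V. Jarn\'\i k, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. 24 (1926), 500--518.
\bibitem{Ma} A. Martinez, \emph{An introduction to semiclassical and microlocal analysis}, Springer, 2002.
\bibitem{MS} A. Melin and J. Sj\"ostrand, \emph{Bohr--Sommerfeld quantization condition for non-selfadjoint operators in dimension 2}, Ast\'erisque 284 (2003), 181--244.
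\bibitem{Ph} Q. S. Phan, \emph{Spectral monodromy of non selfadjoint operators}, arXiv:1303.1352.
\bibitem{Po} G. Popov, \emph{Invariant tori, effective stability, and quasimodes with exponentially small error terms I, II}, Ann. Henri Poincar\'e 1 (2000), 223--248 and 249--279.
\bibitem{Poe} J. P\"oschel, \emph{Nekhoroshev estimates for quasi-convex Hamiltonian systems}, Math. Z. 213 (1993), 187--216.
\bibitem{Re} N. Reguer, \emph{Eigenvalues of non self-adjoint Toeplitz operators near an elliptic critical value with analytic regularity}, arXiv:2603.15090.
\bibitem{Sj82} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).
\bibitem{Sj96} J. Sj\"ostrand, \emph{Density of resonances for strictly convex analytic obstacles}, Canad. J. Math. 48 (1996), 397--447.
\bibitem{Tr} D. Treschev, \emph{Continuous averaging in dynamical systems}, arXiv:math/0304459; \emph{Normalization flow}, arXiv:2303.02992.
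\bibitem{Xu} J. Xue, \emph{Continuous averaging proof of the Nekhoroshev theorem}, arXiv:1210.3884.
\end{thebibliography}

\end{document}
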